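# On the abelian relations and the ranks of cluster webs of bi-Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variables of the $Y$-system of a pair of Dynkin diagrams define a web. Pirio proved that its rank is 'As Maximal as Possible' (AMP) in type $(A_n,A_1)$. He conjectured the same for pairs of classical diagrams of ranks at least 2, one of which is simply laced. We prove this conjecture. We also determine all the abelian relations whenever one diagram is simply laced and $nn'\ge3$, exceptional types included, and we deduce a numerical obstruction to being AMP which applies to every pair.

## 0. General introduction

### 0.1 The main objects

**Webs.** Let $\mathcal W$ be a web with first integrals $Z_1,\dots,Z_d$, and set $\ell_b=d\log Z_b$. An *abelian relation* (AR) is an identity $\sum_b F_b(Z_b)=\text{const}$, the $F_b$ being taken modulo constants. The ARs form a vector space of dimension $\operatorname{rk}\mathcal W$. The *virtual ranks* of [P] are the numbers
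$$\rho^\sigma=d-\dim\langle \ell_1^\sigma,\dots,\ell_d^\sigma\rangle\qquad(\sigma\ge1),$$
computed at a generic point. One has $\operatorname{rk}\mathcal W\le\rho=\sum_\sigma\rho^\sigma$, and $\mathcal W$ is *AMP* when equality holds.

**$Y$-systems.** Let $\Delta,\Delta'$ be Dynkin diagrams with ranks $n,n'$, Coxeter numbers $h,h'$ and simple roots $\alpha_i,\alpha'_j$. We set
$$r=nn'\ge2,\qquad d=r(h+h')/2 .$$
Let $a_{ik}=-2(\alpha_i,\alpha_k)/|\alpha_k|^2$ for $i\ne k$ and $a_{ii}=0$, and define $a'_{jl}$ likewise. (This exchanges the names $B$ and $C$ used in [P].) Choose signs $\varepsilon_i,\varepsilon'_j$, opposite on adjacent nodes. A *node* $s=(i,j)$ is *even* or *odd* according to the sign $\delta_s=\varepsilon_i\varepsilon'_j$. The variables $Y_s(t)$, for $(-1)^t=\delta_s$, satisfy
$$Y_{i,j}(t-1)Y_{i,j}(t+1)=\frac{\prod_k(1+Y_{k,j}(t))^{a_{ik}}}{\prod_l(1+Y_{i,l}(t)^{-1})^{a'_{jl}}}.\tag1$$

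We use two known facts about this system.

- One has $Y_{i,j}(t+h+h')=Y_{i^*,j^*}(t)$, where $*$ is the involution induced by $-w_0$ [K, IIKNS].
- Let $\mathsf R(z)=-\mathrm{Li}_2(-z)-\frac12\log z\log(1+z)$. Then the sum $\sum_b w_b\mathsf R(Y_b)$ over these $d$ variables is constant, for some positive integers $w_b$ [N].

In the simply laced case both are stated in [N, §2.4], with $w_b=1$. The other cases follow by identifying variables along the orbits of diagram automorphisms.

The *$\mathcal Y$-cluster web* $\mathcal{YW}_{\Delta,\Delta'}$ is the web in $r$ variables defined by these $d$ functions. Exchanging $\Delta$ and $\Delta'$ does not change it.

### 0.2 Main results

The main theorem of [P] says that $\mathcal{YW}_{A_n,A_1}$ is a non-linearizable AMP web with $\rho^\bullet=(d-r,r,1)$. Our first result is the extension conjectured there as 'Conjecture $\mathcal{YW}_{\Delta,\Delta'}$', as far as ranks and ARs are concerned.

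**Theorem A.** *Let $\Delta,\Delta'$ be classical, of ranks at least $2$, with at least one of them simply laced. Then $\rho^\bullet(\mathcal{YW}_{\Delta,\Delta'})=(d-r,\,r,\,1)$ and this web is AMP. Its ARs are spanned by $d$ logarithmic ones and the dilogarithmic identity.*

The next result needs two more invariants. Let $\Lambda_i$ be the set of positive $\lambda\ne1$ such that $\lambda\alpha_i+\alpha_k$ is proportional to a root for every neighbour $k$ of $i$. For $n\ge2$ it is empty unless all edges at $i$ are multiple. It is $\{2\}$ or $\{\frac12\}$ for a double edge, and has three elements for a triple edge. Define $\Lambda'_j$ likewise and set
$$\nu=\sum_{i,j}|\Lambda_i\cap\Lambda'_j|.$$
Set $\eta=1$ if one diagram is $A_1$ and the other is $B_{2k},C_{2k},E_6,E_8,F_4$ or $G_2$. Set $\eta=0$ otherwise.

**Theorem B.** *For every pair, $\mathcal{YW}_{\Delta,\Delta'}$ is a non-linearizable $d$-web and*
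$$d+1\le\operatorname{rk}\mathcal{YW}_{\Delta,\Delta'}\le d+1+\nu+\eta .$$

1. *If $n,n'\ge2$ and one diagram is simply laced, the rank is $d+1$.*
2. *If $\Delta'=A_1$ and $n\ge3$, the rank is $d+1+\nu+\eta$, as in the table below.*
3. *For the pairs $(B_n,B_{n'})$ with $n,n'\ge2$, the rank is at least $d+2$.*

| $\Delta$ | $A_n,D_n,E_7$ | $E_6,E_8,F_4$ | $B_n,C_n$, $n$ odd | $B_n,C_n$, $n$ even |
|---|---|---|---|---|
| $\operatorname{rk}\mathcal{YW}_{\Delta,A_1}$ | $d+1$ | $d+2$ | $d+2$ | $d+3$ |

Point 2 proves the ranks conjectured in [P] in types $B$, $C$ and $D$. Point 3 shows that the hypothesis of a simply laced diagram cannot be dropped from Theorem A, however large the ranks are.

**Corollary C.** *If $h+h'>nn'+3$, then $\mathcal{YW}_{\Delta,\Delta'}$ is not AMP, except for $(B_2,A_1)$ and $(B_2,B_2)$, in either order. In particular, $\mathcal{YW}_{\Delta,A_1}$ is AMP if and only if $\Delta$ is $A_n$ or $B_2$.*

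The two exceptions are shown to be AMP in [P]. The corollary explains why $(A_1,D_n)$ fails while $(A_2,D_n)$ succeeds.

### 0.3 Organization of this text and a few comments

Section 1 describes the web near the origin of the initial cluster. Section 2 is devoted to its ARs and Section 3 to its virtual ranks. Section 4 lists the cases which remain open.

Beyond type $(A_n,A_1)$, the statements about ranks were, to our knowledge, known only for small diagrams, from the computations of [P]. Several ideas below are borrowed.

- The splitting of the tropical $Y$-system into rows and columns is due to Nakanishi [N].
- Lemma 2.1 is a logarithmic form of Abel's elimination method. For the general nature of ARs, see the recent work [FP].
- Bounding virtual ranks by contracting with a coordinate vector field comes from Pereira [Pe] and is used in [P].
- Our limits of spans are in the spirit of the differential Horace method [AH].

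## 1. The web near the origin

### 1.1 Rows and columns

As coordinates we take $y_s=1/Y_s(0)$ for $s$ even and $y_s=Y_s(-1)$ for $s$ odd. We write $x_s=\log y_s$ and $\omega_s=dx_s$.

The $d$ first integrals, which we call *points*, are of two kinds:

- the *row points* $Z=1/Y_s(t)$, for $0\le t<h$;
- the *column points* $Z=Y_s(t)$, for $-h'\le t<0$.

Reading $Z_s(-1)$ as $1/y_s$, the row points satisfy
$$Z_{i,j}(t-1)Z_{i,j}(t+1)=\prod_k\Big(\frac{Z_{k,j}(t)}{1+Z_{k,j}(t)}\Big)^{a_{ik}}\prod_l(1+Z_{i,l}(t))^{a'_{jl}}.\tag2$$
The column points satisfy the same equations with $\Delta$ and $\Delta'$ exchanged, the parities reversed and $t$ replaced by $-1-t$. So every statement about rows has a counterpart for columns.

In row $j$, put $\alpha_i(0)=\alpha_i$ at even nodes, $\alpha_i(-1)=-\alpha_i$ at odd nodes, and
$$\alpha_i(t-1)+\alpha_i(t+1)=\sum_ka_{ik}\alpha_k(t).\tag3$$
For $0\le t<h$ one obtains each positive root once, and $\alpha_i(t+h)=-\alpha_{i^*}(t)$ (see [FZ, §2]). We therefore label the points of row $j$ as $Z_{\alpha,j}$, with $\alpha$ a positive root.

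For $\alpha=\sum\alpha^k\alpha_k$, write $\alpha^{(j)}=\sum\alpha^k\omega_{k,j}$ and $y^{\alpha^{(j)}}=\prod y_{k,j}^{\alpha^k}$. Define a linear map $T$ by $T\alpha_k=\sum_ia_{ki}\alpha_i$, and set
$$\Omega(\alpha,\beta)=-\sum_k\delta_{k,j}|\alpha_k|^2\alpha^k\beta^k,\qquad g(\alpha,\beta)=\frac{[\Omega(\alpha,\beta)]_+}{|\beta|^2},\qquad m(\alpha,\beta)=\frac{[\Omega(\alpha,T\beta)]_+}{|\beta|^2}.$$

**Lemma 1.1.** *With $\beta$ running over the positive roots,*
$$Z_{\alpha,j}=y^{\alpha^{(j)}}\prod_\beta(1+Z_{\beta,j})^{-m(\alpha,\beta)}\prod_{l,\beta}(1+Z_{\beta,l})^{a'_{jl}\,g(\alpha,\beta)}.\tag4$$

*Proof.* By (2), $\log Z$ solves the scalar version of (3) with source terms. The homogeneous part gives the monomial, so we only need the response to a unit source at $(k,u)$.

Let $G$ be the scalar solution of (3) which vanishes at time $u$ and is the indicator of $k$ at time $u+1$. Up to a shift in time, $G$ is the $\alpha_k$-coefficient of a family of roots such as (3). Hence $G\ge0$ for $0\le t-u\le h$ and $G\le0$ for $-h\le t-u\le0$, and the response is $[G]_+$.

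Like any solution, $G$ is a linear function of $\alpha_i(t)$. Let $\tilde\alpha_i(t)$ be the family of roots of opposite parity, which is that of the adjacent rows. For solutions $X,\tilde X$ of opposite parities, the sum
$$\sum_i|\alpha_i|^{-2}\big(X_i(t+1)\tilde X_i(t)-X_i(t)\tilde X_i(t+1)\big),$$
with undefined terms omitted, does not depend on $t$. Comparing $t=u$ with $t=-1$ for $X=G$ gives $G=\Omega(\alpha,\beta)/|\beta|^2$, where $\beta=\tilde\alpha_k(u)$. This yields $g$.

A point $\beta=\alpha_k(u)$ of row $j$ itself is a source of weight $-a_{ik}$ at each $(i,u)$. One has $a_{ik}/|\alpha_i|^2=a_{ki}/|\alpha_k|^2$. One also has $\sum_ia_{ki}\tilde\alpha_i(u)=T\alpha_k(u)$, since both sides solve (3) with the same initial values. This yields $m$. $\square$

Put $p=Z/(1+Z)$. Differentiating (4) gives
$$\ell_{\alpha,j}=\alpha^{(j)}-\sum_\beta m(\alpha,\beta)p_{\beta,j}\ell_{\beta,j}+\sum_{l,\beta}a'_{jl}\,g(\alpha,\beta)p_{\beta,l}\ell_{\beta,l}.\tag5$$
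The following consequences will be used throughout.

**(a)** Each point is $Z_b=y^{c_b}U_b$ with $U_b(0)=1$, where $c_b$ is a root placed in a row or a column. Two distinct points have proportional $c_b$ only if both equal some $\omega_s$. Such points are called *simple*. One of them, the *initial* one, is $y_s$. The other is
$$y_s\Big(1+\sum_{s'\sim s}k_{ss'}y_{s'}+\cdots\Big),\qquad k_{ss'}\ne0 .$$
In particular the $d$ foliations are distinct.

**(b)** One has $g(\alpha,\beta)=0$ unless $\beta$ occurs before $\alpha$. If $\alpha$ is at $(i,t)$ and $\beta$ at $(k,t-1)$, then $g(\alpha,\beta)$ is $1$ for $i=k$ and $0$ otherwise.

**(c)** If $\beta$ is simple, then $g(\alpha,\beta)$ and $m(\alpha,\beta)$ are linear functions of the positive root $\alpha$.

**(d)** Set $y_s=0$ outside a product of subdiagrams. Then the points supported in this product become those of the smaller $Y$-system, because (4) restricts to the same equations.

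### 1.2 The polylogarithmic abelian relations

Let $\sigma_b=1$ for row points and $\sigma_b=-1$ for column points. As $\mathsf R(1/z)=\pi^2/6-\mathsf R(z)$, the dilogarithmic identity reads $\sum_b\sigma_bw_b\mathsf R(Z_b)=0$. Its coefficient of $x_s$ near the origin is
$$\sum_b\sigma_bw_b(c_b)_s\log(1+Z_b)=0.\tag6$$
These $r$ relations and the $d-r$ relations (4) for non-initial points are independent logarithmic ARs. Hence $\operatorname{rk}\ge d+1$.

It is shown in [P] that the dilogarithmic identity persists when each $\mathsf R$ is replaced by the corresponding iterated integral based at the value of $Z_b$ at a generic point. These integrals vanish to order exactly $3$. So there is a relation $\sum\kappa^0_b\ell_b^3=0$ with every $\kappa_b^0\ne0$. Contracting it with tangent vectors gives
$$\rho^1=d-r,\qquad\rho^2\ge r,\qquad\rho^3\ge1 .$$

**Lemma 1.2.** *If $\rho^2=r$, then $\rho^\bullet=(d-r,r,1)$ and the web is AMP of rank $d+1$.*

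*Proof.* All quadratic relations are then of the form $(\kappa_b^0\ell_b(v))_b$. If $\sum\kappa_b\ell_b^3=0$, it follows that $\kappa_b\ell_b(v)=\kappa^0_b\ell_b(Mv)$ for some linear map $M$. So every $\ell_b$ is an eigenvector of the transpose of $M$.

At the origin, the $\ell_b$ include the $\omega_s$ and the $\omega_s+\omega_{s'}$ for $s\sim s'$. Hence, there and at a generic point, they cannot be split into two families spanning complementary subspaces. Thus $M$ is scalar and $\rho^3=1$.

If $\sum\kappa_b\ell_b^4=0$, then $(\kappa_b\ell_b(v))_b$ is proportional to $\kappa^0$ for all $v$, which forces $\kappa=0$. So $\rho=d+1$. $\square$

### 1.3 Non-linearizability

Assume that the web is linear in some chart, and let $s\sim s'$. A surface on which all other coordinates are constant is an intersection of leaves. The points supported on $\{s,s'\}$ therefore induce a linearizable web on it.

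For planar webs of degree at least $4$, linearizability is expressed by the vanishing of rational differential expressions [PP, §6.1]. These vanish for an open set of values of the other coordinates, hence also when these coordinates are zero. By (d), the web is then the cluster web of type $A_2$, $B_2$ or $G_2$. None of these is linearizable [P], a contradiction.

## 2. The abelian relations

### 2.1 Expansions at the origin

We use the following result of [P]. A component $F_b$ of an AR extends to a multivalued function on $\mathbf P^1$. Its singularities lie among the finitely many values whose fibre shares a component with a fibre of another first integral. In particular, we may study ARs on a small punctured polydisc around $y=0$.

We call a point $b$ *new for $s$* if $(c_b)_s>0$.

**Lemma 2.1.** *Near $0$ one has $F_b(z)=\sum_\lambda z^\lambda P_{b,\lambda}(\log z)$. The $P_{b,\lambda}$ are polynomials of bounded degree, and the exponents lie in finitely many increasing arithmetic progressions.*

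*Proof.* Let $K$ be the number of points which are new for $s$. Near a generic point of $\{y_s=0\}$ close to the origin, the other terms of the AR are holomorphic. By (a), the new $\ell_b$ are pairwise non-proportional there.

Fix a new point $b$. For each other new point $b'$, choose a holomorphic combination of the fields $y_{s'}\partial/\partial y_{s'}$ which kills $\log Z_{b'}$ but not $\log Z_b$. Apply the product of these $K-1$ fields to the AR, and write $\vartheta=z\,d/dz$. This expresses $\vartheta^{K-1}F_b$ as a holomorphic combination of $1$ and of the $\vartheta^kF_{b'}$ with $1\le k\le K-2$. Along a transversal to $\{y_s=0\}$, these equations form a Fuchsian system. $\square$

Substituting in the AR gives a series of terms $y^\mu P(x)$, whose *degree* is $\operatorname{Re}\sum_s\mu_s$. The *leading term* of a pair $(b,\lambda)$ is $y^{\lambda c_b}P_{b,\lambda}(c_b\cdot x)$. Its other terms have degree at least one more. By (a), leading terms with $\lambda\ne0$ can cancel each other only for the two simple points of a node.

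**Lemma 2.2.** *Every exponent $\lambda\ne0$ has positive real part.*

*Proof.* Suppose not. Among the non-zero numbers $\mu=\lambda(c_b)_s$, choose one with minimal real part, so that $\operatorname{Re}\mu\le0$. The coefficient of $y_s^\mu$ involves only the pairs $(b,\lambda)$ with $\lambda(c_b)_s=\mu$.

If a non-simple point occurs among them, then a non-simple one has a leading term of least degree, and nothing cancels it. So only the two simple points of $s$ occur, with polynomials $P$ and $-P$. For $s'\sim s$, the coefficient of $y_s^\mu y_{s'}$ then gives $\mu P+P'=0$. Hence $P=0$, a contradiction. $\square$

**Lemma 2.3.** *The ARs for which all $P_{b,0}$ have degree at most $1$ form a space of dimension at most $d+1+\nu$.*

*Proof.* The slopes $\kappa_b$ of the $P_{b,0}$ satisfy $\sum\kappa_bc_b=0$. The relations (4) realize all $d-r$ possibilities. So we may assume that all $P_{b,0}$ vanish, and we must obtain the bound $r+1+\nu$.

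Let $F_s$ and $\tilde F_s$ be the components at the initial and non-initial simple points of $s$, the latter point being $y_sU_s$. The AR reads
$$\sum_s(F_s+\tilde F_s)(y_s)+\sum_{b\text{ non-simple}}F_b(Z_b)=-\sum_s\big(\tilde F_s(y_sU_s)-\tilde F_s(y_s)\big).$$
The terms of least degree on the left cannot cancel each other. In particular, the AR is zero if all $\tilde F_s$ vanish.

Otherwise let $\lambda_0$ be the least real part of an exponent of some $\tilde F_s$. The right side has no term of degree less than $\lambda_0+1$. So in degree $\lambda_0+1$, the left side has only terms of the form $y^{\lambda'c_b}P(c_b\cdot x)$. In that degree the right side consists of the terms
$$-k_{ss'}\,y_s^\lambda y_{s'}\,Q_{s,\lambda}(x_s),\qquad Q_{s,\lambda}=\lambda\tilde P_{s,\lambda}+\tilde P'_{s,\lambda},\qquad\operatorname{Re}\lambda=\lambda_0 .$$
Note that $Q_{s,\lambda}$ determines $\tilde P_{s,\lambda}$.

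- Suppose $\lambda\ne1$ and $Q_{s,\lambda}\ne0$. Then $\lambda\omega_s+\omega_{s'}$ is proportional to some $c_b$ for every $s'\sim s$, and $Q_{s,\lambda}$ is constant. This leaves $\nu$ parameters in all.
- Suppose $\lambda=1$. Then $k_{ss'}Q_{s,1}(x_s)+k_{s's}Q_{s',1}(x_{s'})$ is a function of $x_s+x_{s'}$. So the $Q_{s,1}$ are affine and one slope determines all the others. This leaves $r+1$ parameters.

Filtering the space of ARs by $\lambda_0$ gives the bound. $\square$

### 2.2 Higher powers of the logarithm

**Lemma 2.4.** *If $n,n'\ge2$, all $P_{b,0}$ have degree at most $1$.*

*Proof.* Suppose that the maximal degree is $k\ge2$, and let $\pi_b$ be the coefficient of degree $k$ of $P_{b,0}$. Fix $s$ and put $\kappa_b=\pi_b(c_b)_s^{k-1}$. The coefficients of $y_s^0x_s^k$ and $y_s^0x_s^{k-1}$ give
$$\sum\kappa_bc_b=0,\qquad\sum\kappa_b\log U_b=0\quad\text{on }\{y_s=0\}.$$

Let $s=(i,j)$ be odd and let $l\sim j$. Set $y=0$ outside row $l$. By (c), $\log U$ is then a linear function of the root on column $i$. It vanishes at $\alpha'_j$, which is an initial point. The column part of $\sum\kappa_bc_b$ is a multiple of $\omega_s$, so the column points contribute nothing. We are left with
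$$\sum_{\alpha,\beta}\kappa_\alpha\,g(\alpha,\beta)\log(1+Z_{\beta,l})=0 .$$
The functions $\log(1+Z_{\beta,l})$ have distinct leading monomials, so $\sum_\alpha\kappa_\alpha g(\alpha,\beta)=0$ for all $\beta$. The roots containing an odd node occur at times $t\ge1$. By (b) and descending induction on time, all $\kappa_\alpha$ vanish.

Thus $\pi_b=0$ for the row points containing an odd node. Symmetrically, $\pi_b=0$ for the column points containing an even node. Only initial points remain, and $\sum\kappa_bc_b=0$ kills them too. This contradicts the choice of $k$. $\square$

**Lemma 2.5.** *If $\Delta'=A_1$, the space of Lemma 2.3 has codimension $\eta$ in the space of all ARs.*

*Proof.* After a shift in time, any given point is an initial column point $y_s$. For $v>0$, no other point is constant on $\{y_s=v\}$. Indeed, by (4), when the other coordinates tend to $0$ through positive values, it tends either to $0$ or to $v$ from below. Hence each component is analytic on $(0,\infty)$, and ARs are defined on the whole positive orthant.

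View the components $F_{i,t}$ as functions of $Y_i(t)$. Define $N^0F$ and $N^\infty F$ by differentiating the polynomials in the expansions at $Y=0$ and at $1/Y=0$. Differentiating the series of an AR with respect to $x_s$, with $y$ fixed, gives another AR. Doing so with $(i,t)$ as a column point, we obtain the AR
$$N^0F_{i,t}+\sum_{k,\ t+2\le u\le t+h}\xi_{i,t}(k,u)\,N^\infty F_{k,u}=0 .$$
Here $\xi_{i,t}$ is the scalar solution of (3) which vanishes at time $t+1$ and is the indicator of $i$ at time $t+2$.

Add these relations for $(i,t-1)$ and $(i,t+1)$, and subtract $a_{ki}$ times the one for $(k,t)$, for each $k$. The coefficients $\xi$ cancel by (3), except at $(i,t+1)$ and at $(i^*,t+h+1)$, which is the point $(i,t-1)$. With $H=N^0F+N^\infty F$, this gives
$$H_{i,t-1}\big(Y_i(t-1)\big)+H_{i,t+1}\big(Y_i(t+1)\big)=\sum_ka_{ki}\,N^0F_{k,t}\big(Y_k(t)\big).$$
The variables $Y_i(t-1)$ and $Y_k(t)$, $k\sim i$, are independent, and $Y_i(t-1)Y_i(t+1)=\prod_k(1+Y_k(t))^{a_{ik}}$. Hence, modulo constants,
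$$H_{i,t\pm1}=\frac{\mu_{i,t}}{|\alpha_i|^2}\log Y,\qquad N^0F_{k,t}=\frac{\mu_{i,t}}{|\alpha_k|^2}\log(1+Y)\quad(k\sim i)$$
for some scalars $\mu_{i,t}$. These formulas show that $\mu_{i,t}$ depends only on $\varepsilon_i$. Call its two values $\mu_\pm$. They are equal if $h$ is odd, since $*$ then exchanges the signs.

It follows that $P_{b,0}$ has degree at most $1$ for column points. For a row point on the node $k$, it has degree at most $2$, with quadratic coefficient proportional to $(\mu_+-\mu_-)\varepsilon_k/|\alpha_k|^2$. So the codimension is at most $1$.

If it is $1$, then $h$ is even and $\sum_{k,t}\varepsilon_k\alpha_k(t)^2/|\alpha_k|^2=0$. This forces $\det(a_{ik})\ne0$. Indeed, a non-zero real kernel vector can be chosen supported on nodes of one sign. It gives a scalar solution of (3) supported on these nodes, on which the quadratic form does not vanish. The conditions '$h$ even and $\det(a_{ik})\neq0$' single out exactly the diagrams with $\eta=1$.

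Conversely, assume these conditions. Then (1) reads $\log(1+Y)=a^{-1}D\log Y$, where $D$ is the sum of the two time shifts. The operator $a^{-1}D$ is symmetric for the weights $|\alpha_k|^{-2}$ and anticommutes with $\varepsilon$. Hence
$$\sum_{k,t}\frac{\varepsilon_k}{|\alpha_k|^2}\log Y_k(t)\,\log(1+Y_k(t))=0 .$$
This AR is not in the space of Lemma 2.3. $\square$

### 2.3 End of the proofs of Theorem B and Corollary C

Section 1 and Lemmas 2.3–2.5 give the general part of Theorem B. They also give point 1, where $\nu=\eta=0$. For points 2 and 3, we must exhibit one more AR in types $B$ and $C$.

**Types $(B_n,A_1)$ and $(C_n,A_1)$.** In type $(D_{n+1},A_1)$, the ratio of the two points on the fork nodes is inverted at each step. Write these points as $c^{\pm1}z_t$, with $c$ independent of $t$. The difference of the relations (6) for the two fork nodes is
$$\sum_t\sigma_t\log\frac{1+cz_t}{1+z_t/c}=0 .$$
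At $c=1$ we obtain the system of type $B_n$, and the derivative in $c$ gives $\sum_t\sigma_tZ_t/(1+Z_t)=0$, with $Z_t=z_t$. At $c=\sqrt{-1}$, the $Z_t=z_t^2$ and the remaining points form the system of type $C_n$, and $\sum_t\sigma_t\arctan\sqrt{Z_t}=0$. These are the two ARs predicted in [P].

**Type $(B_n,B_{n'})$.** Work in type $(D_{n+1},D_{n'+1})$. Give opposite signs to the two fork nodes of each diagram, hence product signs to the four nodes (fork, fork). Let $\chi(b)$ be the signed sum of the four corresponding coefficients of $c_b$. It is $\pm1$ for points on these nodes and $0$ elsewhere.

Along the locus invariant under both diagram symmetries, $\chi$ solves the linearized $Y$-system, because its contributions to neighbouring nodes cancel in pairs. Differentiate the signed sum of the four relations (6) in this direction. This gives $\sum\sigma_bZ_b/(1+Z_b)=0$, the sum being over the points on the node $(n,n')$ of $(B_n,B_{n'})$. Theorem B is proved. $\square$

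**Proof of Corollary C.** The space of quadratic forms has dimension $r(r+1)/2$. Hence
$$\rho\ge d+1+e,\qquad e=r(h+h'-r-3)/2>0 .$$
By Theorem B it is enough to have $e>\nu+\eta$. Besides the two exceptions, the pairs with $e>0$ and $\nu+\eta>0$ are those below and $(G_2,A_1)$. In the table, $B$ stands for $B$ or $C$.

| pair | $e$ | $\nu+\eta$ |
|---|---|---|
| $(B_n,A_1)$, $n\ge3$ | $\ge3$ | $\le2$ |
| $(E_6,A_1),(E_8,A_1),(F_4,A_1)$ | $\ge14$ | $1$ |
| $(B_n,B_2)$, $n\ge3$ | $n$ | $1$ |
| $(B_n,G_2)$, $n\ge2$ | $3n$ | $\le2$ |
| $(G_2,G_2)$ | $10$ | $6$ |

Finally, $(G_2,A_1)$ is a planar $8$-web, so $\rho=21$, whereas its rank is at most $16$. $\square$

## 3. The virtual ranks

Let $\Sigma$ be the span of the $\ell_b^2$ at a generic point. We know that $\dim\Sigma\le d-r$. By Lemma 1.2, Theorem A amounts to the reverse inequality. We use repeatedly that $\dim\Sigma$ is at least the dimension of any family of limits of elements of $\Sigma$ along a specialization.

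### 3.1 Some notation in types $B$, $C$ and $D$

We use the standard coordinates: $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n=e_n$, $2e_n$ or $e_{n-1}+e_n$. For $2\le k\le n$, or $2\le k\le n-1$ in type $D$, put $\beta_k=\alpha_{k-1}+\alpha_k$, with two exceptions:
$$\beta_n=\alpha_{n-1}+2\alpha_n\ \text{ in type }B,\qquad\beta_{n-1}=\alpha_{n-2}+\alpha_{n-1}+\alpha_n\ \text{ in type }D.$$
Given $\beta$, write $f_i=\Omega(e_i,\beta)$. For $\beta=\beta_k$, only $f_k$ is non-zero.

A basis of the linear relations between the roots containing $\alpha_1$ is given, for the same values of $k$, by
$$K_k:\quad(e_1+e_k)+(e_1-e_k)=\begin{cases}2e_1&\text{in types }B,C,\\(e_1+e_n)+(e_1-e_n)&\text{in type }D.\end{cases}$$
We extend $g(\cdot,\beta)$ linearly to such formal combinations, as left side minus right side.

**Lemma 3.1.** *One has $g(K_k,\beta)=[\,|f_k|-|f_1|\,]_+/|\beta|^2$. This is non-zero for $\beta=\beta_k$, and it vanishes unless $\beta\ge\beta_k$ coefficientwise.*

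*Proof.* Suppose $\beta$ has $\alpha_n$-coefficient $1$ in type $B$, or contains exactly one fork node in type $D$. Then all $|f_i|$ are equal. Otherwise $f_n=0$ in type $D$. So $|f_n|\le|f_1|$ always holds in type $D$, and the formula follows from $|x+y|+|x-y|=2\max(|x|,|y|)$.

If $|f_k|>|f_1|$, then $\beta$ contains a node $<k$, as $f_k\ne f_1$. It also contains a node $\ge k$, as $f_k\ne0$. Its support is connected, and the cases where all $|f_i|$ are equal are excluded. Hence $\beta\ge\beta_k$. $\square$

Consequently, in any row or column of one of these types,
$$\Theta_k=\sum_\beta g(K_k,\beta)\log(1+Z_\beta)$$
is $y^{\beta_k}$ times a unit. So *$y^{-\beta_k}d\Theta_k$ is holomorphic, and its value at the origin is a non-zero multiple of $\beta_k$.*

### 3.2 The case where $\Delta'$ is of type $A$

**Proposition 3.2.** *If $\Delta$ is classical and $\Delta'=A_{n'}$ with $n'\ge2$, then $\dim\Sigma=d-r$.*

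*Proof.* Let $W$ be the span of the $c_b^2$. The quotient of the space of quadratic forms by $W$ has as a basis the products $\omega_{i,j}\omega_{k,l}$ with $i\ne k$ and $j\ne l$.

Let $E$ be the space of relations $\sum\kappa_\alpha\alpha^2=0$ between the positive roots of $\Delta$. There is no such relation in type $A$, so $\dim W=d-r-n'\dim E$. This settles the case where $\Delta$ is of type $A$. In the other cases we need $\dim E$ further limit vectors for each row.

We approach the origin along the curve $y_{i,j}=\tau^{1-\theta\varpi_i-\theta^2j}$, $\tau\to0^+$, with $\theta>0$ small. Here $\varpi_i=1$ for $i=n$ in types $B$ and $C$, and for the fork nodes in type $D$. Otherwise $\varpi_i=0$.

By (c), the simple $\beta$ in (5) only replace $\alpha^{(j)}$ by a linear function $L_j(\alpha)=\alpha^{(j)}+o(1)$. For the other $\beta$ one has $p_\beta=O(\tau^{7/4})$. For $\kappa\in E$, put
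$$v_\beta(\kappa)=\sum_\alpha\kappa_\alpha\,g(\alpha,\beta)\,\alpha ,$$
and expand $\sum\kappa_\alpha\ell_{\alpha,j}^2$. The terms coming from row $j$ itself are, up to $O(\tau^{7/2})$, of the form $p_{\beta,j}L_j(v)L_j(\beta)$. Up to the same error, they are combinations of the $\ell_{\alpha,j}^2$. Hence $\Sigma$ contains an element
$$\sum_{l\sim j}\ \sum_{\beta\text{ non-simple}}p_{\beta,l}\,L_j\big(v_\beta(\kappa)\big)\,\ell_{\beta,l}+O(\tau^{7/2}).$$

Suppose that $v_\beta(\kappa)\ne0$ for some $\beta$ of height $2$ or $3$. The dominant terms are then those of least height and, among these, of largest $\sum\varpi_i\beta^i$. They come from the row $l=j+1$, or $l=n'-1$ if $j=n'$. The limit direction is a sum of tensors $v\otimes\beta$, by which we mean $v^{(j)}\beta^{(l)}$.

For $i<k$, let $R_{ik}$ be the relation $(e_i+e_k)^2+(e_i-e_k)^2-2e_i^2-2e_k^2=0$. These relations form a basis of $E$ in types $B$ and $C$. In type $D$, the space $E$ consists of the $\sum\kappa_{ik}R_{ik}$ whose symmetric matrix $(\kappa_{ik})$ has zero row sums.

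Up to positive factors, $v_{\beta_k}(R_{ik})=e_i-e_k$, and $v_{\beta_k}$ vanishes on the $R_{ik'}$ with $k'\neq k$. The other roots of height $2$ behave as follows.

- In type $B$, $v_{\alpha_{n-1}+\alpha_n}$ sends each $R_{in}$ to the same non-zero multiple of $\alpha_n$ and kills the other $R_{ik}$.
- In type $D$, for a fork node $k$, $v_{\alpha_{n-2}+\alpha_k}(\kappa)=\kappa_{n-1,n}\alpha_k$.

This gives the following limits.

| type | relation | limit |
|---|---|---|
| $C$ | $R_{ik}$ | $(e_i-e_k)\otimes\beta_k$ |
| $B$ | $R_{ik}$, $k<n$ | $(e_i-e_k)\otimes\beta_k$ |
| $B$ | $R_{n-1,n}$ | $\alpha_n\otimes(\alpha_{n-1}+\alpha_n)$ |
| $B$ | $R_{in}-R_{n-1,n}$, $i\le n-2$ | $(e_i-e_{n-1})\otimes\beta_n$ |
| $D$ | $\kappa_{n-1,n}\ne0$ | $\sum_{k=n-1}^n\alpha_k\otimes(\alpha_{n-2}+\alpha_k)$ |
| $D$ | $\kappa_{n-1,n}=0$, some $\kappa_{ik}\neq0$ with $i<k\le n-2$ | $\sum_{i<k\le n-2}\kappa_{ik}(e_i-e_k)\otimes\beta_k$ |
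| $D$ | the remaining $\kappa\ne0$ | $\sum_{i\le n-2}\kappa_{i,n-1}e_i\otimes\beta_{n-1}$ |

In the last line one has $\sum_i\kappa_{i,n-1}=0$, and these coefficients determine $\kappa$.

The tensors $\alpha_i\otimes\alpha_i$ lie in $W$. Modulo them, the limits span a space of dimension $\dim E$, as one sees by looking at the largest $k$ such that $\beta_k$ occurs. This space is contained in the span of the $\alpha_i\otimes\alpha_k$ with $(i,k)$ in the following set:

- in type $C$, the pairs $i<k$;
- in type $B$, the same pairs, with $(n-1,n)$ replaced by $(n,n-1)$;
- in type $D$, the pairs $i<k$ with $i\le n-3$, together with $(n-1,n-2)$ and $(n,n-2)$.

None of these sets contains a pair together with its transpose. So the spaces obtained from different rows are independent modulo $W$, even for the last two rows, which use each other. $\square$

### 3.3 The case where $\Delta'$ is of type $D$

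Now let $\Delta$ be of type $B$, $C$ or $D$, and let $\Delta'=D_N$ with $N\ge3$, where $D_3=A_3$. We argue by induction on $N$.

#### 3.3.1 The induction hypothesis

We use the column time $0\le t<2N-2$. The column points satisfy
$$\ell_{i,j}(t-1)+\ell_{i,j}(t+1)=\sum_{l\sim j}(1-p_{i,l}(t))\,\ell_{i,l}(t)+\sum_ka_{ik}\,p_{k,j}(t)\,\ell_{k,j}(t).\tag7$$
Put $\varkappa_i(t)=\ell_{i,N-1}(t)-\ell_{i,N}(t)$ and consider the property

$$(\mathrm Q_i)\qquad\varkappa_i(t)^2\notin\Sigma .$$

It does not depend on $t$, since a shift in time permutes the foliations.

Let $t$ be the time at which the roots $e_1\pm e_N$ occur in the columns adjacent to $i$. By (7), the form $q_i=\varkappa_i(t+1)^2-\varkappa_i(t-1)^2$ factors as
$$q_i=\Big(\sum_ka_{ik}\big(p_{k,N-1}\ell_{k,N-1}-p_{k,N}\ell_{k,N}\big)(t)\Big)\cdot\big(\varkappa_i(t+1)-\varkappa_i(t-1)\big).\tag8$$
At the origin, the second factor is $\pm2(\omega_{i,N-1}-\omega_{i,N})$. To prove $(\mathrm Q_i)$, it suffices to show that $\dim(\Sigma+\mathbf Cq_i)>d-r$.

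Let $\{i_1,i_2\}$ be $\{n-1,n\}$ in types $B$ and $C$, and $\{n-2,n-1\}$ in type $D$.

**Proposition 3.3.** *One has $\dim\Sigma=d-r$, and $(\mathrm Q_{i_1})$ and $(\mathrm Q_{i_2})$ hold.*

For $N=3$, we use Proposition 3.2 and its curve. By (8), the limit direction of $q_i$ involves a product $\omega_{i,j}\omega_{k,l}$ with $k\ne i$, where $j,l$ are the two end nodes of $A_3$. Modulo $W$, the earlier limits involve only adjacent rows. So $(\mathrm Q_i)$ holds for all $i$.

Let $N\ge4$. We restore the first row one node at a time. Order the nodes of $\Delta$ by starting with $i_1,i_2$, then $n$ in type $D$, then the others in decreasing order. Then $i_k$ is a leaf of the subdiagram $\Delta_k$ on $i_1,\dots,i_k$. Either $\Delta_k$ is of type $A$, or $i_k$ can be taken as the node $1$ of §3.1. For $0\le k\le n$ we use the following notation:

- $S_k$ consists of the nodes $(i,j)$ with $j\ge2$, together with $(i_1,1),\dots,(i_k,1)$;
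- $X_k$ is the subspace where $y_s=0$ for all $s\notin S_k$;
- $\Sigma_k$ is the span of the $\ell_b^2$ with $c_b$ supported in $S_k$, at a generic point of $X_k$;
- $\Sigma_k^+=\Sigma_k+\mathbf Cq_{i_2}$.

These spaces involve only the $\omega_s$ with $s\in S_k$. For $q_{i_2}$, this follows from (8). By (d), $\Sigma_0$ is the space $\Sigma$ of type $(\Delta,D_{N-1})$.

Let $s=(i_k,1)$. We call *new* the points supported in $S_k$ which are new for $s$, and denote their number by $d_k$. There are $2N-2$ new column points. On $X_{k-1}$, contraction with $y_s\partial/\partial y_s$ kills $\Sigma_{k-1}^+$ and sends each new $\ell_b^2$ to $2(c_b)_s\ell_b$. We prove the next two lemmas below.

**Lemma 3.4.** *One has $\dim\Sigma_1\ge\dim\Sigma_0+d_1-1$ and $\dim\Sigma_1^+\ge\dim\Sigma_0+d_1$.*

**Lemma 3.5.** *For $k\ge2$, the new $\ell_b$ have rank at least $d_k-1$ at a generic point of $X_{k-1}$.*

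Adding up over $k$ gives $\dim\Sigma\ge d-r$ and $\dim(\Sigma+\mathbf Cq_{i_2})>d-r$. Exchanging $i_1$ and $i_2$ then completes the induction.

#### 3.3.2 Proof of Lemma 3.4

Here $d_1=2N-1$, and we specialize to $X_0$. We examine first the kernel of the contraction and then its image.

**The kernel.** Suppose that $\alpha'_1$ occurs at time $0$ in column $i_1$. The other case follows by reversing time. The roots containing $\alpha'_1$ then occur at $(j,j-1)$ and $(j,2N-3-j)$ for $j\le N-2$, and at time $N-2$ on the fork nodes. In the adjacent columns they occur one step later. On $X_0$, the function $p$ vanishes at all these points.

In column $i_1$, we name some of the forms $\ell$:

- the new ones $\phi_j$ at $(j,j-1)$, $\phi'$ at $(N-2,N-1)$, and $\phi^\pm$ on the fork nodes at time $N-2$;
- the old ones $\psi_j$ at $(j,j+1)$ for $j\le N-3$, and $\psi^\pm$ on the fork nodes at time $N$.

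Put $\zeta_1=\phi_1$ and $\zeta_{j+1}=\zeta_j+p(\psi_j)\psi_j$. Equation (7) at the positions $(j,j)$, and at time $N-1$ on the fork nodes, gives
$$\phi_{j+1}=\zeta_j+\psi_j\quad(j\le N-3),\qquad\phi^++\phi^-=\zeta_{N-2}+\phi',\qquad\phi^\pm+\psi^\pm=\phi'.$$
The first relation shows that $\zeta_{j+1}^2\in\langle\zeta_j^2,\psi_j^2,\phi_{j+1}^2\rangle$. So all $\zeta_j^2$ lie in the span of the specialized squares. So does
$$2\psi^+\psi^-=\phi'^2+\zeta_{N-2}^2-(\phi^+)^2-(\phi^-)^2 .$$
Now $\psi^+-\psi^-$ is a form $\pm\varkappa_{i_1}$ of type $(\Delta,D_{N-1})$. By $(\mathrm Q_{i_1})$, the kernel of the contraction has dimension at least $\dim\Sigma_0+1$.

**The image.** It contains the new column forms. On $X_1$, only $k=i_1$ contributes to (8), and $q_{i_2}$ is divisible by $y_s$. The contraction of $q_{i_2}/y_s$ on $X_0$ is $\varkappa_{i_2}(t+1)-\varkappa_{i_2}(t-1)$ times a scalar function. This function is non-zero, since the two $p$'s have different leading monomials.

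Now set $y=0$ outside column $i_2$. By (5), the combination $K_l$ of the new column forms equals $a_{i_1i_2}\,d\Theta_l$, computed in column $i_2$. Normalize these combinations and let $y\to0$. We obtain the $N$ forms $\omega_{i_1,j}$ and, in column $i_2$, the $N-3$ forms $\beta_3,\dots,\beta_{N-1}$. From $q_{i_2}$ we obtain in addition $\omega_{i_2,N-1}-\omega_{i_2,N}$.

All these forms are independent. So the image has dimension at least $2N-3$, and at least $2N-2$ when $q_{i_2}$ is included. $\square$

#### 3.3.3 Proof of Lemma 3.5

Write $i=i_k$, and let $i'$ be its neighbour in $\Delta_k$. We specialize in three steps.

1. Set $y=0$ outside column $i'$ and the nodes of $\Delta_k$ in row $2$. By (5) and (c), a relation $K_l$ between the new row roots gives the form $d\Theta_l$ of row $2$. We keep the holomorphic forms $\gamma_l=y^{-\beta_l}d\Theta_l$, which are combinations of the $\ell_{\beta,2}$. There are none if $\Delta_k$ is of type $A$.
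2. Set $y=0$ outside column $i'$. A relation $K_l$ between the new column roots, $2\le l\le N-1$, gives the form $d\Theta_l$ of column $i'$. We normalize $d\Theta_{N-1}$ as in §3.1.
3. Set $y_{i',N}=0$, the other coordinates of column $i'$ being small and generic.

Let $u_j$ be the simple row point of the node $(i',j)$. Then $u_1,\dots,u_{N-1}$ are local coordinates. By (d), the non-zero column points of column $i'$ are $Z_\beta=1/Y[\beta](u)$, where the $Y[\beta]$ are the functions of [FZ] in type $A_{N-1}$. Put
$$\mathcal L=\big\langle\,\omega_{x,1},\ \omega_{x,2}\ (x\ne i'),\ d\log u_1,\ d\log u_2\,\big\rangle .$$

**Forms in $\mathcal L$.** By (5) and (c), the forms of the row points in rows $1$ and $2$ lie in $\mathcal L$. Hence so do the $\gamma_l$.

The form of the root $\alpha'_1+\alpha'_2$ in column $i$ also lies in $\mathcal L$. Indeed, it equals
$$\omega_{i,1}+\omega_{i,2}+a_{ii'}\,d\sum_\beta[\pm(\beta^1-\beta^2)]_+\log(1+Z_\beta).$$
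With the sign $+$, only $Z_{\alpha'_1}=u_1/(1+u_2)$ contributes. By (6), the sums for the two signs differ by $\log(1+u_1)-\log(1+u_2)$.

At the origin, the new row forms span $\langle\omega_{x,1}:x\in\Delta_k\rangle$. The $\gamma_l$ become multiples of the $\beta_l^{(2)}$, and the last form becomes $\omega_{i,1}+\omega_{i,2}$. Since $\alpha_i$ and the $\beta_l$ are independent, these forms have rank equal to the number of new row points plus one.

**Forms modulo $\mathcal L$.** It remains to show that the new column forms give rank $2N-4$ modulo $\mathcal L$. Their components along $\omega_{i,3},\dots,\omega_{i,N}$ give $N-2$. The normalized $d\Theta_{N-1}$ gives one more, because it alone involves $\omega_{i',N}$. So it suffices to prove the following claim.

*The $N-1$ functions $u_1,u_2,\Theta_2,\dots,\Theta_{N-2}$ of $u_1,\dots,u_{N-1}$ have independent differentials.*

Let $F_{[a,b]}$ be the sum of the products $\prod_{j\in J}u_j$ over the subsets $J\subset[\max(a,1),b]$ with no two consecutive elements. Let $\beta=\alpha'_a+\dots+\alpha'_b$, with $b-a$ odd and $b\le N-2$. By formula (2.18) and Example 2.15 of [FZ], both recalled in [P],
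$$1+Y[\beta]=\frac{F_{[a-1,b-1]}F_{[a+1,b+1]}}{u^\beta}.$$
The determinant identity for continuants then gives $Y[\beta]=F_{[a-1,b+1]}F_{[a+1,b-1]}/u^\beta$. Therefore
$$1+Z_\beta=\frac{F_{[a-1,b-1]}F_{[a+1,b+1]}}{F_{[a-1,b+1]}F_{[a+1,b-1]}} .$$

By Lemma 3.1, $\Theta_l$ is the sum of the $\log(1+Z_\beta)$ over $a<l\le b\le N-2$, with $l-a$ odd and $b-l$ even. This sum telescopes. Let $M_l\in\{N-2,N-1\}$ have the parity of $l+1$. Then
$$e^{-\Theta_l}=\frac{F_{[1,M_l]}}{F_{[1,l-1]}F_{[l,M_l]}}=1-A_lB_l^{M_l},\qquad A_l=1-\frac{F_{[1,l-2]}}{F_{[1,l-1]}},\quad B_l^M=1-\frac{F_{[l+1,M]}}{F_{[l,M]}}.$$
These quantities satisfy
$$\frac{A_{l+1}}{1-A_{l+1}}=u_l(1-A_l),\qquad\frac{B^M_l}{1-B^M_l}=u_l(1-B^M_{l+1}).$$

Let $\partial$ be a derivation killing $u_1$, $u_2$ and the $\Theta_l$. It kills $A_2$ and $A_3$, hence $B_2^{M_2}$ and $B_3^{M_2}$. If $N=4$, then $B_3^{M_2}=u_3/(1+u_3)$ and we are done. If $N\ge5$, it also kills $B_3^{M_3}$, so it kills $B_3^M$ for both values of $M$.

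Assume that $\partial$ kills $A_l$ and both $B_l^M$, for some $3\le l\le N-3$. The function
$$A_{l+1}B^M_{l+1}=\frac{(1-A_l)\big(u_l-B_l^M/(1-B_l^M)\big)}{1+u_l(1-A_l)}$$
is a non-constant Möbius function of $u_l$, and $\partial$ kills it for $M=M_{l+1}$. So $\partial$ kills $u_l$, hence $A_{l+1}$ and both $B_{l+1}^M$.

Finally, the two functions $B_{N-2}^M$ determine $u_{N-2}$ and $u_{N-1}$. Thus $\partial=0$, which proves the claim and the lemma. $\square$

Up to exchanging the diagrams, Propositions 3.2 and 3.3 cover every pair in Theorem A. With Lemma 1.2, this proves the theorem. $\square$

## 4. Questions and perspectives

By Theorem A and Corollary C, we know which webs $\mathcal{YW}_{\Delta,\Delta'}$ are AMP when one diagram is $A_1$, and when both are classical with one simply laced. We also know it for all pairs with $h+h'>nn'+3$. We have not settled the following cases.

- **Pairs containing an exceptional diagram, with $h+h'\le nn'+3$.** One diagram is then simply laced, or the pair is $(F_4,B_n)$ or $(F_4,C_n)$. In all these cases $\nu=\eta=0$, so the ARs are known by Theorem B. The web is AMP exactly when $\dim\Sigma=d-r$. We expect this always to hold. The computation of [P] for $(A_2,E_6)$ confirms it in a case where $h+h'=nn'+3$.
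- **Pairs of diagrams of type $B$ or $C$, both of rank at least $3$.** The rank is then $d+1$ or $d+2$. For $(B_n,B_{n'})$ it is $d+2$, so $\rho^2>r$ by Lemma 1.2. Whether these webs are AMP remains open.

We have also left aside the statements of [P] about $F$-polynomials and common leaves.
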